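\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\nvol}{\widehat{\mathrm{vol}}}
\newcommand{\Zmid}{Z_{\mathrm{mid}}}
\DeclareMathOperator{\Spec}{Spec}

\title{Infrared fixed points of zig-zag deformed\\ toric quiver gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the infrared geometry of the zig-zag deformations of every toric quiver gauge theory whose toric diagram has an interior lattice point. The toric phase is arbitrary, as are the couplings on a family of parallel zig-zag paths. A zig-zag operator is relevant exactly when its side of the diagram has lattice width two and is longer than the opposite side. The couplings are then roots of a binary form of some degree $d$. If a root has multiplicity $r\ge d/2$, the flow ends at a toric theory with parallel sides of lengths $r$ and $d-r$. Otherwise it ends at a non-toric cone, which we prove to be K-polystable. The central charges obey $27/32\le a_{\rm IR}/a_{\rm UV}<1$, and the lower bound is sharp. We also derive the toric endpoints in the gauge theory, by Seiberg dualities and field redefinitions.
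\end{abstract}

\section{Introduction}

D3-branes at the tip of a Calabi--Yau threefold cone provide a large class of 4d $\mathcal N=1$ SCFTs. A relevant superpotential deformation of such a theory can often be followed to the infrared as a change of the cone, the first example being the flow from $\bbC^2/\bbZ_2\times\bbC$ to the conifold \cite{KW}. When the cone is toric the gauge theory is encoded in a brane tiling \cite{FHKVW}, and one can hope to list all flows of this kind.

A side of lattice length $k\ge2$ in the toric diagram $\Delta$ signals a line of $A_{k-1}$ singularities, and comes with $k$ parallel zig-zag paths $\eta_1,\dots,\eta_k$ in the tiling. Extending the mass deformations of \cite{BCH}, Cremonesi and S\'a \cite{CS} attached a chiral operator $\calO_i$ to each path, which leads to the superpotentials
\begin{equation}\label{eq:Wmu}
W_\mu=W+\sum_{i=1}^k\mu_i\,\calO_i~.
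\end{equation}
For reflexive $\Delta$ they found, case by case, RG flows to other toric theories whose diagrams are mutations of $\Delta$ (see also \cite{Sa}). Two of their deformations did not fit this pattern. One, of $\mathrm{PdP}_{3c}$, has no toric endpoint. The other, of $L^{1,3,1}/\bbZ_2$, involves a path of length 6, and its endpoint was not identified in the gauge theory. The action of mutations on tilings \cite{HN} and on toric varieties \cite{Ilten} is known in general, and has been related to Hanany--Witten moves and generalized toric polygons \cite{FS,AFR,FR}. These results do not say when \eqref{eq:Wmu} triggers a flow, or where the flow ends.

In this paper we answer both questions. Let $\calY_\mu$ be the geometric branch of the deformed theory. Following \cite{CXY}, we describe its fixed point by the canonical degeneration of $\calY_\mu$ to a K-polystable cone, that is, to a cone with a Ricci-flat K\"ahler cone metric. We call this the \emph{infrared geometry}. Its volume defines $a_{\rm IR}$.

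\begin{theorem}\label{thm:main}
Take any consistent brane tiling whose toric diagram $\Delta$ has an interior lattice point. Let $E$ be a side of lattice length $k$, let $w$ be the lattice width of $\Delta$ measured from $E$, and let $k'\ge0$ be the lattice length of the opposite face. Set $d=k+k'$. Suppose that the couplings in \eqref{eq:Wmu} are not all equal, and let $r$ be the largest number of them that coincide.
\begin{enumerate}
\item[(a)] If $w\ge3$, or if $w=2$ and $k\le k'$, the $\calO_i$ are not relevant and the infrared geometry is the original toric cone.
\item[(b)] If $w=2$, $k>k'$ and $2r\ge d$, the $\calO_i$ are relevant and the infrared geometry is toric. Its diagram is obtained by shearing one lateral boundary of $\Delta$ until the parallel sides have lengths $r$ and $d-r$.
\item[(c)] If $w=2$, $k>k'$ and $2r<d$, the $\calO_i$ are relevant and $\calY_\mu$ is its own infrared geometry. It is K-polystable, and its maximal torus of symmetries has rank two.
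\end{enumerate}
In cases (b) and (c),
\begin{equation}\label{eq:athm}
\frac{27}{32}\le\frac{a_{\rm IR}}{a_{\rm UV}}<1~,
\end{equation}
with equality exactly when $\Delta$ is a triangle with side $E$ and $2r\le d$.
\end{theorem}

Equal couplings can be removed by a field redefinition, so no case is lost. We complement the theorem in two ways.
\begin{itemize}
\item If $\Delta$ has at least two interior points, all relevant mesons belong to a single side. The theorem then covers \emph{every} relevant mesonic deformation that vanishes on the geometric branch.
\item In case (b) we transform \eqref{eq:Wmu} into the infrared toric superpotential plus operators that are irrelevant or marginally irrelevant. This works for zig-zag paths of any length, and settles the length 6 example of \cite{CS}.
\end{itemize}
For $w\ge3$, reversing a fivebrane produces a generalized toric polygon, and finding its gauge theory was posed as a problem in \cite{CS}. By (a), such a theory is never the endpoint of a flow that starts from the toric one.

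Theorem~\ref{thm:main} is proved as a statement of algebraic geometry. Its reading in terms of SCFTs assumes the usual holographic dictionary. We do not treat diagrams without interior points, or deformations of two non-parallel sides at once, which can both be relevant only when there is a single interior point.

Several of our tools have precedents. The rings $\bbC[\calY_\mu]$ are deformations of the type constructed in \cite{Altmann,Ilten}, and flatness for deformed superpotentials is studied in \cite{BT,BvdK}. The test of K-stability by toric degenerations is due to \cite{IS,CSz,Suss}, and Odaka \cite{Odaka} worked out an example in which stability is lost when points of $\bbP^1$ collide. Gulotta \cite{Gul} bounded toric central charges by the area of the diagram. The local move in section~\ref{sec:gauge} is that of \cite{BCH,CS,HN}.

Section~\ref{sec:review} collects the known results that we use. In section~\ref{sec:def} we classify the relevant operators and solve the deformed F-terms for any tiling. Section~\ref{sec:flows} determines the flows, first geometrically and then in the gauge theory. The volume computations are in appendix~\ref{app:vol}.

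\section{Toric quiver gauge theories and their infrared geometry}\label{sec:review}

\subsection{Perfect matchings and zig-zag paths}

The $G$ faces of a brane tiling are the nodes of the quiver, its edges are the arrows, and its white and black vertices are the positive and negative terms of $W$. Traces are implicit. We write $\calA$ for the path algebra modulo the F-terms. Our tilings are consistent, which is equivalent to being properly ordered \cite{Gul} or minimal \cite{GK}; see \cite{IU1}. \emph{Throughout, $\Delta$ has an interior lattice point.}

Let $M$ be the group of affine functions on $\bbR^2$ that are integral on $\bbZ^2$, and let $M_+$ consist of those that are non-negative on $\Delta$. The toric cone has coordinate ring $S_\Delta=\bigoplus_{m\in M_+}\bbC\chi^m$. We need the following facts.
\begin{itemize}
\item[(T1)] Each corner $a$ of $\Delta$ carries a unique perfect matching $p_a$, and every edge lies in at least one of these \cite[\S3]{Gul}.
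\item[(T2)] A side $E$ of lattice length $k$ has $k$ zig-zag paths $\eta_i$, whose winding is the primitive normal to $E$. If $p,p'$ are the matchings at the ends of $E$, the $\eta_i$ alternate between $p$ and $p'$ and make up their symmetric difference \cite[\S3.3]{Gul}. In particular they are disjoint simple loops.
\item[(T3)] Treat the $p_a$ as variables, and send an arrow $e$ from $i$ to $j$ to the $G\times G$ matrix $\rho_0(e)$ whose only non-zero entry is $\prod_{p_a\ni e}p_a$, in position $(i,j)$. Then $\rho_0$ is injective on $\calA$. The cycles at any node give exactly the monomials $\chi^m=\prod_ap_a^{m(a)}$ with $m\in M_+$. We call $m$ the \emph{charge} of the cycle; its linear part is the winding. The paths from $i$ to $j$ give all monomials with non-negative exponents that differ from one such path by a factor $\chi^m$, $m\in M$ \cite{Bro,Boc,IU2}.
\item[(T4)] Consider a tiling without univalent vertices, and the polygon whose normals are its zig-zag windings. If $G$ is twice the area of this polygon, the tiling is consistent and the polygon is its toric diagram \cite[Thms.~3.1, 3.3]{Gul}.
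\item[(T5)] Every $\Delta$ has a consistent tiling \emph{without extra crossings}, in which any two zig-zag paths $\eta,\zeta$ cross exactly $|\eta\wedge\zeta|$ times \cite[\S6]{Gul}. Any two consistent tilings for $\Delta$ are related by square moves (Seiberg dualities) and by adding or removing bivalent vertices \cite[Thm.~2.5]{GK}.
\end{itemize}
The quiver has no adjoints. Indeed the charge of an adjoint would take the values $0$ and $1$ at the corners, leaving no room for an interior lattice point.

\subsection{R-charges and central charge}

For $b$ in the interior of $\Delta$, define
\begin{equation}\label{eq:Z}
Z_\Delta(b)=\int_{m|_\Delta\ge0}e^{-m(b)}\,dm=2\,\mathrm{Area}(K_b)~,\qquad
K_b=\{v:\ \langle v,b'-b\rangle\ge-1\ \ \forall\, b'\in\Delta\}~.
\end{equation}
This function is strictly convex and diverges at the boundary. Its gradient is proportional to $\int_{K_b}v\,dv$, so at its minimum $b_*$ the polar polygon $K_{b_*}$ has its centroid at the origin. By the equivalence of $a$-maximization and volume minimization \cite{IW,MSY,BZ,Eager}, at large $N$
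\begin{equation}\label{eq:R}
R[\chi^m]=2\,m(b_*)~,\qquad a=\frac{27N^2}{4\,Z_\Delta(b_*)}~.
\end{equation}

\subsection{Infrared geometry of a non-toric cone}

Let $\calY$ have a klt singularity at its tip. The normalized volume $\nvol$ of valuations centred there has a minimizer, unique up to scale \cite{Blum,XZ1}. Its associated graded ring defines a K-semistable cone \cite{LX,XZ2}, which has a unique K-polystable degeneration \cite{LWX}. This is the infrared geometry. It carries a Ricci-flat K\"ahler cone metric, singular if the cone is singular away from its tip \cite{CSz,Li}. We set $a_{\rm IR}=27N^2/(4\min\nvol)$, and use four results.
\begin{itemize}
\item[(K1)] On a toric cone the valuation $\chi^m\mapsto m(b)$ has $\nvol=Z_\Delta(b)$. The cone is K-polystable for the Reeb vector $b_*$ \cite{FOW,Berman}.
\item[(K2)] A quasi-monomial valuation with finitely generated associated graded ring is the minimizer if and only if that ring defines a K-semistable cone \cite{LX}.
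\item[(K3)] The minimum of $\nvol$ is lower semicontinuous in flat Gorenstein families of klt singularities \cite{BL}.
\item[(K4)] If the Reeb vector $\xi$ lies in the Lie algebra of a torus $T$, K-polystability can be tested on $T$-equivariant special test configurations \cite{LWX}. Each of these is the degeneration to the associated graded ring of a $T$-invariant valuation $\nu$. Its Futaki invariant is a positive multiple of $\frac{d}{d\lambda}\nvol(\xi+\lambda\nu)|_{\lambda=0}$, computed on the central fibre \cite{CSz,LX}. K-polystability means that this number is non-negative, and zero only for product configurations.
\end{itemize}

\section{Zig-zag deformations of arbitrary toric theories}\label{sec:def}

\subsection{Zig-zag operators}

Fix a side $E$, and let $h\in M_+$ be the lattice height above it. The maximum of $h$ on $\Delta$ is $w\ge2$. We set
\begin{equation}
z=\chi^1~,\qquad t=\chi^h~,\qquad s=t/z~.
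\end{equation}
Every term of $W$ maps to $z$ under $\rho_0$. If $\eta_i$ consists of the arrows $X_1,\dots,X_{2n}$, the terms of $W$ at its vertices are
\begin{equation}\label{eq:local}
\sum_{l=1}^n\big(X_{2l-1}X_{2l}P_l-X_{2l}X_{2l+1}Q_l\big)
\end{equation}
for some paths $P_l,Q_l$, with indices modulo $2n$. The zig-zag operator of \cite{CS} is
\begin{equation}
\calO_i=\calO_i^+-\calO_i^-~,\qquad \calO_i^+=P_n\cdots P_1~,\qquad \calO_i^-=Q_n\cdots Q_1~.
\end{equation}

Call a path \emph{level} if it has no arrow in $p\cup p'$. Each term of $W$ has exactly one arrow in $p$ and one in $p'$, so the cycles $\calO_i^\pm$ are level. Their winding is primitive, hence their charge is $h$. Conversely, every cycle of charge $h$ is level.

The $\eta_i$ cut the torus into $k$ strips, and a level path stays in one strip. Each strip contains one of the $\calO_i^+$ and one of the $\calO_i^-$.

\begin{lemma}\label{lem:strips}
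Let $\delta W$ be a linear combination of cycles of charge $h$. Up to a field redefinition, $W+\delta W$ depends only on the sum of the coefficients in each strip. In particular, shifting all the $\mu_i$ by the same constant is a field redefinition.
\end{lemma}

\begin{proof}
Two cycles of charge $h$ at the same node are related by F-term moves, by (T3). All intermediate cycles have charge $h$ and are level. Each move therefore uses $\partial_eW$ for some $e\in p\cap p'$, multiplied by level paths.

Now let $e$ be a level arrow from $i$ to $j$. Since $h\ge1$ at every corner outside $E$, the monomial of $e$ divides $t$. By (T3) there is a path $\beta$ from $j$ to $i$ such that $e\beta$ has charge $h$. The cycles $e\beta$ and $\beta e$ are based at $i$ and $j$ and have the same trace. Any two faces of a strip are connected through level edges, because the edges in $p\cap p'$ are disjoint from each other and from the $\eta_i$.

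It follows that two deformations with the same sums differ, under the trace, by $\sum_{e\in p\cap p'}\pi_e\,\partial_eW$, where the $\pi_e$ are combinations of level paths. The substitution $e\mapsto e+\pi_e$ for $e\in p\cap p'$ is invertible and fixes all level paths. Since $W$ is linear in the arrows of $p$, it changes $W$ by exactly this difference.
\end{proof}

F-term moves keep a level cycle in its strip. Hence there are exactly $k$ independent single-trace operators of charge $h$, one for each strip. The combinations that vanish on the geometric branch are those whose coefficients sum to zero, and these are spanned by the $\calO_i$.

\subsection{Relevant operators}\label{sec:relevant}

We first describe the diagrams of width two. Choose coordinates $(x,y)$ with $h=1+y$, and allow the bottom and top faces to be points. Then
\begin{equation}\label{eq:poly}
\Delta=\Big\{|y|\le1~,\ \ U\ge-\tfrac{\kappa_L}{2}(1-|y|)~,\ \ V\ge-\tfrac{\kappa_R}{2}(1-|y|)\Big\}~.
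\end{equation}
Here $U$ is the affine function with $x$-slope $1$ that vanishes at the left ends of the bottom and top faces, and $V$ has $x$-slope $-1$ and vanishes at their right ends. The integers $\kappa_L,\kappa_R\ge0$ measure the corners of the lateral boundaries at $y=0$. We have
\begin{equation}\label{eq:UV}
U+V=k\,q_1+k'q_0~,\qquad q_0=\frac{1+y}{2}~,\qquad q_1=\frac{1-y}{2}~.
\end{equation}

For $0\le j\le d$, let $\Delta_j$ be the lattice polygon obtained by replacing $U$ with $U+(k-j)y$. Its bottom and top faces have lengths $j$ and $d-j$, and $\Delta_k=\Delta$. All the $\Delta_j$ have the same area and the same chord at $y=0$. We use $(U,y)$ as coordinates on each of them, and write $Z_j^*$ for the minimum of $Z_{\Delta_j}$.

\begin{lemma}\label{lem:vol}
The restriction of $Z_{\Delta_j}$ to $y=0$ does not depend on $j$. Let $\Zmid$ be its minimum, attained at $U=U_0$.
\begin{enumerate}
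\item[(i)] The derivative $\partial_yZ_{\Delta_j}(U_0,0)$ has the sign of $2j-d$. The $y$-coordinate of $b_*$ has the opposite sign. Both vanish if $2j=d$.
\item[(ii)] For $j\ge d/2$, the number $Z_j^*$ is strictly decreasing in $j$ and is at most $\Zmid$, with equality only if $2j=d$.
\item[(iii)] For $j\ge d/2$ we have $Z_j^*\ge\frac{27}{32}\Zmid$, with equality exactly when $j=d$ and $\kappa_L=\kappa_R=0$.
\end{enumerate}
\end{lemma}

The proof is in appendix~\ref{app:vol}. We can now treat all mesons of all diagrams.

\begin{proposition}\label{prop:relevant}
Let $m\in M_+$ be non-zero. Then $R[\chi^m]\ge4/3$. Moreover $R[\chi^m]<2$ if and only if $m(\Delta)=[0,2]$ and the face $m=0$ is longer than the face $m=2$. If $\Delta$ has at least two interior lattice points, at most one $m$ has this property.
\end{proposition}

\begin{proof}
If $\min_\Delta m\ge1$ then $R\ge2$. Otherwise $m(\Delta)=[0,w]$ with $w\ge2$. Let $\ell$ be the linear part of $m$. The points
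\[
v_+=\frac{\ell}{m(b_*)}~,\qquad v_-=-\frac{\ell}{w-m(b_*)}
\]
lie on the boundary of $K=K_{b_*}$.

We apply the classical Minkowski--Radon argument. In polar coordinates about $v_+$, the centroid of $K$ is $v_++\frac23(\bar v-v_+)$, where $\bar v\in K$ is a weighted average of the far endpoints of the chords from $v_+$. The centroid is $0$, so $\bar v=-v_+/2$. Thus $|v_-|\ge|v_+|/2$, which reads
\begin{equation}\label{eq:MR}
m(b_*)\ge w/3~.
\end{equation}
This gives $R\ge4/3$, and shows that $R<2$ requires $w=2$.

If $w=2$ then $\ell$ is primitive, since $\Delta$ has an interior lattice point. We may take $m=1+y$, and Lemma~\ref{lem:vol}(i) gives the criterion. Finally, every interior lattice point lies on the line $m=1$. Two such points fix this line, and at most one of $m$ and $2-m$ is relevant.
\end{proof}

Products of mesons have $R\ge8/3$ and are irrelevant. Together with the count after Lemma~\ref{lem:strips}, this proves the completeness statement in the introduction.

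\subsection{Mesonic moduli of the deformed theory}

Let $\calA_\mu$ be the path algebra modulo the F-terms of $W_\mu$. We define the geometric branch $\calY_\mu$ as the closure, in the mesonic moduli space of the abelian theory, of the vacua in which no field vanishes. Write $m(p)$ and $m(p')$ for the values of $m$ at the ends of $E$, and set
\begin{equation}
g(s)=\prod_{i=1}^k(1-\mu_is)~,\qquad n_+(m)=\max\Big(0,\frac{m(p)-m(p')}{k}\Big)~.
\end{equation}

\begin{proposition}\label{prop:ring}
For any consistent tiling and any couplings, $\calY_\mu=\Spec S_\mu$, where
\begin{equation}\label{eq:Smu}
S_\mu=\bigoplus_{m\in M_+}\bbC\,\chi^m\,g(s)^{n_+(m)}~.
\end{equation}
\end{proposition}

\begin{proof}
\emph{A solution of the F-terms.} Set $\rho_\mu(e)=(1-\mu_is)\rho_0(e)$ if $e\in p\cap\eta_i$, and $\rho_\mu(e)=\rho_0(e)$ for all other arrows. The cycle at a vertex of $\eta_i$ now evaluates to $z-\mu_it$. The cycles at all other vertices evaluate to $z$, and the $\calO_i^\pm$ evaluate to $t$.

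Consider $\rho_\mu(e\,\partial_eW_\mu)$. If $e$ is on $\eta_i$, it occurs in no zig-zag operator and its two vertices cancel. Otherwise $e$ occurs once in $\calO_i^+$ if its white vertex is on $\eta_i$, and not at all if it is not. The white vertex and the terms $\mu_i\calO_i^+$ therefore contribute $z$ in total. The black vertex and the terms $-\mu_i\calO_i^-$ contribute $-z$. Hence $\rho_\mu(\partial_eW_\mu)=0$.

\emph{Injectivity on $\calA_\mu$.} Group the paths into blocks, according to their endpoints and their monomial $\rho_0$ modulo powers of $s$. The exponents $h(a)-1$ of $s$ take both signs, so there are positive weights for the $p_a$ under which $s$ has weight zero. By (T1) every arrow then has positive weight, so each block is finite. The deformed F-terms are homogeneous for this decomposition.

Order each block by the power of $s$. The lowest part of $\partial_eW_\mu$ is $\partial_eW$, so $\dim\calA_\mu\le\dim\calA$ in each block. The lowest part of $\rho_\mu(\gamma)$ is $\rho_0(\gamma)$, so by (T3) the image of $\rho_\mu$ has dimension at least $\dim\calA$ in each block. Thus $\rho_\mu$ is injective, and the dimensions agree.

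\emph{The cycles.} Let a cycle $\gamma$ of charge $m$ contain $n_i$ arrows of $p\cap\eta_i$ and $n_i'$ arrows of $p'\cap\eta_i$. The difference $n_i-n_i'$ is the intersection number of $\gamma$ with $\eta_i$. It does not depend on $i$, so it equals $(m(p)-m(p'))/k$. Therefore
\[
\rho_\mu(\gamma)=\chi^m\,g^{n_+(m)}\prod_i(1-\mu_is)^{\min(n_i,n_i')}~.
\]
The last product has degree at most $\min(m(p),m(p'))$ in $s$. For $l$ up to this bound, $m+l(h-1)$ lies in $M_+$ and has the same $n_+$ as $m$. So $\rho_\mu(\gamma)\in S_\mu$. Comparing dimensions in each block, the cycles at any one node span $S_\mu$.

\emph{The vacua.} Let $\gamma$ be a cycle at node $j$, and $\beta$ a path from node $1$ to $j$. Some combination $\gamma'$ of cycles at node $1$ gives the same element of $S_\mu$ as $\gamma$, and injectivity implies $\beta\gamma=\gamma'\beta$ in $\calA_\mu$. In a vacuum where no field vanishes, $\gamma$ and $\gamma'$ thus have the same value, and the vacuum defines a point of $\Spec S_\mu$. Conversely, $\rho_\mu$ at generic values of the $p_a$ gives such vacua, and they are dense in $\Spec S_\mu$.
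\end{proof}

Let $T$ be the two-dimensional subtorus of the toric symmetry that fixes $s$. The rings $S_{\lambda\mu}$, $\lambda\in\bbC$, form a flat $T$-equivariant family. Its fibre at $\lambda=0$ is $S_\Delta$, and the other fibres are isomorphic to $S_\mu$. Being normal, Gorenstein and rational are open conditions \cite{Elkik}, so $\calY_\mu$ is klt. Its holomorphic volume form has the $T$-weight of $z$.

\begin{lemma}\label{lem:noflow}
If $h(b_*)\ge1$, the infrared geometry of $\calY_\mu$ is the toric cone of $\Delta$.
\end{lemma}

\begin{proof}
Consider the monomial valuation $\chi^m\mapsto m(b_*)$. If $h(b_*)>1$, it is positive on $s$. The initial term of $\chi^mg^{n_+(m)}$ is then $\chi^m$, so the associated graded ring of $S_\mu$ is $S_\Delta$. The claim follows from (K1) and (K2).

If $h(b_*)=1$, the valuation comes from a Reeb vector $\xi$ in the Lie algebra of $T$. It has normalized volume $Z_\Delta(b_*)$ on every fibre of the family. By (K1) and (K3) no valuation on $\calY_\mu$ has a smaller value, so $(\calY_\mu,\xi)$ is K-semistable. The family degenerates it to a K-polystable cone with the same Reeb vector, and such a degeneration is unique.
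\end{proof}

By \eqref{eq:MR} and Lemma~\ref{lem:vol}(i), the hypothesis holds if $w\ge3$, or if $w=2$ and $k\le k'$. This proves Theorem~\ref{thm:main}(a).

\section{RG flows in width two}\label{sec:flows}

\subsection{The couplings as roots of a binary form}

Let $w=2$. An affine function with $x$-slope $\alpha\ge0$ can be written uniquely as
\begin{equation}\label{eq:m}
m=\alpha U+n_0q_0+n_1q_1~,
\end{equation}
where $n_0,n_1$ are its values at the left ends of the top and bottom faces. It lies in $M$ when $\alpha,n_0,n_1$ are integers and $n_0+n_1\equiv\alpha\epsilon_L$ modulo $2$. Here $\epsilon_L$ is the parity of the sum of the $x$-coordinates of those two points. It is non-negative on $\Delta$ when
\begin{equation}\label{eq:cone}
n_0\ge0~,\qquad n_1\ge0~,\qquad n_0+n_1\ge\alpha\kappa_L~.
\end{equation}
For negative slope the same holds with $V,\epsilon_R,\kappa_R$. The numbers $\epsilon_{L,R}$ and $\kappa_{L,R}$ are the same for all $\Delta_j$.

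Introduce formal characters $u,v,s_0,s_1$ for $U,V,q_0,q_1$. Then $s=s_0/s_1$, and \eqref{eq:UV} says that $uv=s_1^ks_0^{k'}$. Take $p$ to be the left end of $E$. In \eqref{eq:Smu} the deformation then replaces $v$ by $v\,g(s)=f/u$, where
\begin{equation}\label{eq:f}
f(s_0,s_1)=s_0^{k'}\prod_{i=1}^k(s_1-\mu_is_0)~.
\end{equation}
Let $\mathcal P^L_\alpha$ be the span of the homogeneous polynomials in $s_0,s_1$ whose degree is at least $\alpha\kappa_L$ and congruent to $\alpha\epsilon_L$ modulo $2$. Define $\mathcal P^R_\alpha$ likewise. We obtain
\begin{equation}\label{eq:Sf}
S_\mu=S(f):=\bigoplus_{\alpha\ge0}u^\alpha\,\mathcal P^L_\alpha\ \oplus\ \bigoplus_{\alpha>0}(f/u)^\alpha\,\mathcal P^R_\alpha\ \subset\ \bbC[s_0,s_1,u^{\pm1}]~.
\end{equation}

The spaces $\mathcal P_\alpha^{L,R}$ are invariant under $GL(2,\bbC)$, so $S(f)$ depends on the degree $d$ form $f$ only up to a linear change of variables. The monomial $f=s_1^js_0^{d-j}$ gives the toric ring of $\Delta_j$. In particular $\Delta_j$ and $\Delta_{d-j}$ give isomorphic cones. The torus $T$ rescales $u$ and the pair $(s_0,s_1)$.

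\subsection{Infrared geometry}

Assume $k>k'$. The root $s_0=0$ of $f$ has multiplicity $k'<d/2$, and the largest multiplicity among the other roots is $r$. The cases $2r>d$, $2r=d$ and $2r<d$ are therefore those in which $f$ is unstable, strictly semistable and stable in the sense of geometric invariant theory.

\subsubsection*{Toric endpoints}

Suppose $2r\ge d$. Change variables so that a root of multiplicity $r$ sits at $s_0=0$. Up to a constant,
\[
f=s_0^{r}\prod_{i=1}^{d-r}(s_1-\mu_i's_0)
\]
for some $\mu_i'$. Comparing with \eqref{eq:f}, $S(f)$ is also a zig-zag deformation of $\Delta_{d-r}$ along its bottom side. That side is not longer than the top one, so Lemma~\ref{lem:noflow} applies. The infrared geometry is the toric cone of $\Delta_{d-r}$, equivalently of $\Delta_r$. This proves Theorem~\ref{thm:main}(b).

\subsubsection*{Non-toric endpoints}

Suppose $2r<d$, so that every root of $f$ has multiplicity less than $d/2$. Let $\xi$ give weight $1/2$ to $s_0,s_1$ and weight $U_0$ to $u$. The $T$-graded dimensions of $S(f)$ and the weight of the volume form do not depend on $f$. Hence $\xi$ minimizes $\nvol$ among the Reeb vectors of $T$, with value $\Zmid$.

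We apply (K4). Let $\nu$ be a $T$-invariant valuation. The field of $T$-invariant functions is $\bbC(s_1/s_0)$, and on it $\nu$ is a multiple $c\ge0$ of the order of vanishing at a point of $\bbP^1$. Move this point to $s_1=0$. Every $T$-eigenfunction is a monomial in $s_0,u$ times a function of $s_1/s_0$. So $\nu$ is a monomial valuation in $s_0,s_1,u$, with $\nu(s_1)-\nu(s_0)=c$.

If $c=0$, the test configuration is a product, and its Futaki invariant vanishes by the choice of $U_0$.

If $c>0$, the initial term of $f$ is a multiple of $s_1^js_0^{d-j}$, where $0\le j<d/2$ is the multiplicity of the chosen point as a root. By \eqref{eq:Sf} the central fibre is the toric cone of $\Delta_j$. On it, $\xi$ is the point $(U_0,0)$. After normalizing the weights of $s_0$ and $s_1$ to have sum one, $\xi+\lambda\nu$ is a point with $y=-c\lambda+O(\lambda^2)$. At $(U_0,0)$ we have $\partial_UZ_{\Delta_j}=0$, and $\partial_yZ_{\Delta_j}<0$ by Lemma~\ref{lem:vol}(i). The Futaki invariant is therefore strictly positive.

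Thus $(\calY_\mu,\xi)$ is K-polystable. If $T$ were contained in a larger torus, a one-parameter subgroup and its inverse would give two test configurations with $c>0$ and opposite Futaki invariants, which is impossible. This proves Theorem~\ref{thm:main}(c).

\subsection{Central charges}

We have found
\begin{equation}
\frac{a_{\rm IR}}{a_{\rm UV}}=
\begin{cases}
Z_k^*/Z_r^* & \text{if } 2r\ge d~,\\
Z_k^*/\Zmid & \text{if } 2r\le d~.
\end{cases}
\end{equation}
Since $r<k$ and $k>d/2$, Lemma~\ref{lem:vol}(ii) shows that the ratio is less than one. Parts (ii) and (iii) show that it is at least $27/32$. Equality requires $2r\le d$, $k=d$ and $\kappa_L=\kappa_R=0$, and the last two conditions say that $\Delta$ is a triangle with side $E$. This completes the proof of Theorem~\ref{thm:main}.

The extremal value is the one familiar from mass deformations of $\mathcal N=2$ theories \cite{TW}. Here it bounds all zig-zag flows, including those of chiral quivers.

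\subsection{The flows in the gauge theory}\label{sec:gauge}

The change of variables in $f$ has a counterpart in the quiver.

\begin{proposition}\label{prop:dual}
Let $w=2$, and suppose that exactly $j$ of the couplings equal $\mu_0$. By Seiberg dualities, field redefinitions and integrating massive fields in and out, the theory \eqref{eq:Wmu} is equivalent to a consistent tiling for $\Delta_j$ with superpotential
\begin{equation}\label{eq:dual}
W'+\sum_{i:\ \mu_i\ne\mu_0}\frac{1}{\mu_i-\mu_0}\,\calO'_i~,
\end{equation}
where the $\calO_i'$ are the operators of $k-j$ distinct zig-zag paths of the top side.
\end{proposition}

\begin{proof}
\emph{Change of toric phase.} We show that the moves in (T5) preserve the sum of the coefficients of $\delta W$ in each strip. By Lemma~\ref{lem:strips}, they then take \eqref{eq:Wmu} to the zig-zag deformation of the new tiling with the same couplings.

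Before removing a bivalent vertex, we use Lemma~\ref{lem:strips} and the F-terms of its two massive fields to choose cycles in $\delta W$ that avoid these fields. Integrating them out then leaves $\delta W$ unchanged. Adding a bivalent vertex is the inverse step.

Under a Seiberg duality \cite{Seiberg} on a square face, each passage of a cycle through that face is replaced by a meson field. The signs needed to make the dual of $W$ toric are absorbed in the dual quarks, which do not occur in $\delta W$. The duality preserves the anomaly-free charges, so each cycle of $\delta W$ still has charge $h$ and lies in a single strip. As there are no adjoints, it visits a face other than the dualized one. The zig-zag paths change only inside a disc around the square, so that face, and hence the cycle, stays in the same strip.

We may thus assume that the tiling has no extra crossings. Each $\eta_i$ then has length $\sum_\zeta|\eta_i\wedge\zeta|=2w=4$. By Lemma~\ref{lem:strips} we may also assume $\mu_0=0$.

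\emph{Reversing a path.} Take a path $\eta$ with coupling $\mu\ne0$. Replace the terms \eqref{eq:local} and $\mu\calO$ by
\begin{equation}\label{eq:aux}
\sum_{l=1,2}\Big[\Phi_l(X_{2l-1}X_{2l}-\tilde\Phi_l)+\tilde\Phi_lP_l-\Psi_l(X_{2l}X_{2l+1}-\tilde\Psi_l)-\tilde\Psi_lQ_l\Big]+\mu(\Phi_1\Phi_2-\Psi_1\Psi_2)~.
\end{equation}
The fields $\tilde\Phi_l,\tilde\Psi_l$ impose $\Phi_l=P_l$ and $\Psi_l=Q_l$, which gives back the original terms. Integrating out $\Phi_l,\Psi_l$ instead gives
\[
\frac1\mu\Big[(X_2X_3-\tilde\Psi_1)(X_4X_1-\tilde\Psi_2)-(X_1X_2-\tilde\Phi_1)(X_3X_4-\tilde\Phi_2)\Big]+\sum_l\big(\tilde\Phi_lP_l-\tilde\Psi_lQ_l\big)~.
\]
The terms quartic in the $X_l$ cancel. After multiplying $X_1$ and $X_3$ by $-\mu$ we are left with
\begin{equation}\label{eq:new}
\begin{aligned}
&X_2X_3\tilde\Psi_2+X_4X_1\tilde\Psi_1-X_1X_2\tilde\Phi_2-X_3X_4\tilde\Phi_1+\sum_l\big(\tilde\Phi_lP_l-\tilde\Psi_lQ_l\big)\\
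&\qquad+\frac1\mu\big(\tilde\Psi_1\tilde\Psi_2-\tilde\Phi_1\tilde\Phi_2\big)~.
\end{aligned}
\end{equation}
The first line is toric and has $X_1X_2X_3X_4$ as a zig-zag path. The second line is $1/\mu$ times the operator of that path. The fields $X_l$ occur in no other term and in no other $\calO_i$, so we can do this for all paths with non-zero coupling at once.

\emph{The new tiling.} Take an annulus around $\eta$ with core $\bbR/4\bbZ$. In \eqref{eq:aux}, $X_l$ is the interval $[l-2,l-1]$. The vertices containing $P_1,P_2$ lie above the points $0,2$, and those containing $Q_1,Q_2$ lie below $1,3$.

To draw \eqref{eq:new}, put black vertices at $0,2$ and white vertices at $1,3$. Label the intervals $X_3,X_2,X_1,X_4$, starting from $0$. Let $\tilde\Phi_1,\tilde\Phi_2$ go straight up from $0,2$, and let $\tilde\Psi_2,\tilde\Psi_1$ go down from $1,3$ to the lower vertices at $-1,1$. The number of faces is unchanged, and the winding of $\eta$ is reversed.

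Four strands of other zig-zag paths cross the annulus. Two of them change as follows, with their displacement along the core in brackets:
\[
\begin{array}{llcl}
\text{downwards:} & \tilde\Phi_1\Phi_1X_1\Psi_2\tilde\Psi_2\ \ [-1] & \longrightarrow & \tilde\Phi_1X_3\tilde\Psi_2\ \ [-1]~,\\[2pt]
\text{upwards:} & \tilde\Psi_1\Psi_1X_2\Phi_1\tilde\Phi_1\ \ [-1] & \longrightarrow & \tilde\Psi_1X_4\tilde\Phi_1\ \ [+3]~.
\end{array}
\]
The other two are their translates by $2$. The strands keep their endpoints, and each upward crossing gains one period.

As there are no extra crossings, the paths that cross upwards are those normal to one lateral boundary of $\Delta$. Their windings change by $\zeta\mapsto\zeta+|\eta\wedge\zeta|\,\eta$, which shears that boundary. After $k-j$ reversals the windings are the normals of $\Delta_j$, up to an overall shear. Since $\Delta_j$ has the same area as $\Delta$, (T4) shows that the new tiling is consistent with diagram $\Delta_j$.
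\end{proof}

Now take $\mu_0$ to be the most frequent coupling, so that $j=r$. If $2r>d$, the operators in \eqref{eq:dual} belong to the shorter side and are irrelevant. If $2r=d$ they are marginal. Their couplings all have the same non-zero charge under a mesonic $U(1)$, so they are trivial or marginally irrelevant by the criterion of \cite{GKSTW}. In both cases the gauge theory flows to the toric theory of $\Delta_r$, in agreement with Theorem~\ref{thm:main}(b).

\subsection{Examples}

Switching on a single path of the longer side, with $k\ge2$, gives $r=k-1$. The endpoint is toric if $k\ge k'+2$, and non-toric if $k=k'+1$.

When $\kappa_L=\kappa_R=0$, the cone $\calY_\mu$ is a $\bbZ_2$ quotient of the generalized conifold $uv=f(s_0,s_1)$ of \cite{GNS}. Equation \eqref{eq:Zexplicit} below gives
\[
\min_UZ_\Delta=\frac{16}{(1-y^2)\big(d-(k-k')y\big)}~,\qquad \Zmid=\frac{16}{d}~.
\]
This covers the following reflexive cases.
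\begin{itemize}
\item $\bbC^3/(\bbZ_4\times\bbZ_2)$ has $(k,k')=(4,0)$. Couplings with multiplicities $(3,1)$ lead to $L^{1,3,1}/\bbZ_2$ and those with $(2,2)$ to $\mathrm{PdP}_5$, as in \cite{CS}. Multiplicities $(2,1,1)$ also lead to $\mathrm{PdP}_5$. Four distinct couplings give non-toric cones with the central charge of $\mathrm{PdP}_5$.
\item $L^{1,3,1}/\bbZ_2$ has $(k,k')=(3,1)$. The minimum is at $y=(2-\sqrt7)/3$, which reproduces $R[\calO_i]=(10-2\sqrt7)/3$ from \cite{CS}. Any single path, including the one of length 6 in phase B, has $r=2$ and leads to $\mathrm{PdP}_5$. The residual coupling $1/\mu$ was called exactly marginal in \cite{CS}. On its own it is marginally irrelevant, which matches the strict semistability of $f$.
\item The second relevant side of $\mathrm{PdP}_{3c}$ has $(k,k')=(2,1)$. Here $f$ has three simple roots, which explains why no toric endpoint was found. The flow goes from $a_{\rm UV}=\frac{3\sqrt3}{4}N^2$ to a non-toric cone with $a_{\rm IR}=\frac{81}{64}N^2$.
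\end{itemize}

\appendix
\section{Volumes of diagrams of width two}\label{app:vol}

We prove Lemma~\ref{lem:vol}. Split the integral \eqref{eq:Z} according to the sign of the $x$-slope of $m$. In the variables \eqref{eq:m} the measure is $\frac12\,d\alpha\,dn_0\,dn_1$, and the domain is \eqref{eq:cone}. We have
\[
\int_{\substack{n_0,n_1\ge0\\ n_0+n_1\ge\alpha\kappa}}e^{-q_0n_0-q_1n_1}\,dn_0\,dn_1=\frac{q_0e^{-q_1\alpha\kappa}-q_1e^{-q_0\alpha\kappa}}{q_0q_1(q_0-q_1)}~,
\]
understood as a limit if $q_0=q_1$. Multiplying by $e^{-\alpha U}$, integrating over $\alpha\ge0$ and adding the other half gives
\begin{equation}\label{eq:Zexplicit}
Z_{\Delta_j}=\frac{2}{1-y^2}\Big[F_{\kappa_L}(U,y)+F_{\kappa_R}(V,y)\Big]~,\qquad
F_\kappa(U,y)=\frac{U+\kappa}{(U+q_0\kappa)(U+q_1\kappa)}~,
\end{equation}
where
\begin{equation}
V=\frac d2-\delta\,y-U~,\qquad \delta=j-\frac d2~.
\end{equation}
The function $F_\kappa$ is even in $y$. On its domain $U>-\kappa\min(q_0,q_1)$ it has a strictly negative $U$-derivative, as one sees from
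\[
F_\kappa=\frac{1}{U+q_0\kappa}+\frac{q_0\kappa}{(U+q_0\kappa)(U+q_1\kappa)}~.
\]
The index $j$ enters only through $\delta y$, so the restriction to $y=0$ does not depend on it.

\paragraph{Part (i).} At $(U_0,0)$ we have $\partial_UZ=0$. By evenness, only the dependence of $V$ on $y$ contributes to $\partial_yZ$, so
\[
\partial_yZ_{\Delta_j}(U_0,0)=2\delta\,\big|\partial_VF_{\kappa_R}\big|~.
\]
If $\delta=0$, this point is the minimum. If $\delta>0$, then $Z_j^*<\Zmid$, while convexity gives $Z\ge\Zmid$ for $y\ge0$. So $b_*$ has $y<0$. The case $\delta<0$ is symmetric.

\paragraph{Part (ii).} The comparison with $\Zmid$ was just shown, and it settles monotonicity when the smaller index is $d/2$. Let $j>j'>d/2$, and let $(U,y)$ be the minimum for $\Delta_{j'}$, so that $y<0$. At the same $(U,y)$, the value of $V$ is larger for $\Delta_j$. Hence $Z_j^*<Z_{j'}^*$. (The weak inequality also follows from the convexity theorem for shadow systems of \cite{MR}.)

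\paragraph{Part (iii).} By (i) it suffices to consider $y=-\tau$ with $0\le\tau<1$. Then $1+\tau=2q_1$, and
\[
F_\kappa(U,y)-\frac{1}{1+\tau}F_\kappa\Big(\frac{U}{1+\tau},0\Big)
=F_\kappa(U,y)-\frac{U+2q_1\kappa}{(U+q_1\kappa)^2}
=\frac{q_1\kappa^2\tau}{(U+q_0\kappa)(U+q_1\kappa)^2}\ge0~.
\]
Since $\delta\le d/2$, we also have $(U+V)/(1+\tau)\le d/2$. Using that $F_\kappa$ is decreasing, we conclude that
\[
Z_{\Delta_j}(U,-\tau)\ge\frac{\Zmid}{(1-\tau)(1+\tau)^2}\ge\frac{27}{32}\,\Zmid~.
\]
The second inequality is an equality only at $\tau=1/3$. Equality in the first then forces $\kappa_L=\kappa_R=0$ and $\delta=d/2$. In that case it is attained at $U=V$. \qed

\end{document}
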